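\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\eps}{\varepsilon}

\title{On concentration of log-concave measures in unconditional norms of type 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a random vector in $\R^n$ with log-concave law $\mu$, and let $\|\cdot\|$ be a norm, with dual norm $\|\cdot\|_*$. The fluctuations of the linear $1$-Lipschitz functions of $X$ are described by the weak moments and by the logarithmic Laplace transform,
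$$\sigma_p=\sup_{\|v\|_*\le1}\|\langle v,X-\E X\rangle\|_{L^p},\qquad \Lambda(v)=\log\E e^{\langle v,X\rangle}.$$
The concentration conjecture of Lata{\l}a and Wojtaszczyk \cite{LW}, originally stated for symmetric measures, predicts that nonlinear functions do not fluctuate more. That is, for every $1$-Lipschitz $F$ and every $p\geq 1$,
\begin{equation}\label{eq:LW}
\|F(X)-\E F(X)\|_{L^p}\lesssim\sigma_p .
\end{equation}
Throughout, $\lesssim$ hides a universal factor and $|\cdot|$ is the Euclidean norm. The conjecture is proved in \cite{LW} for symmetric product measures and for uniform measures on $\ell_r$-balls. Concentration in non-Euclidean norms is also classical for uniformly convex potentials \cite{BL}.

For arbitrary log-concave measures, the case $p=2$ of \eqref{eq:LW} is the KLS conjecture, which is now a theorem \cite{BKL,SZ,BK}. For larger $p$ it gives the bound $p\sigma_2$. When $F$ is the norm itself, Lata{\l}a and Strzelecka \cite{LS} compared weak and strong moments in $\ell_r$, and Zhang \cite{Zhang} has shown that $(\E\|X\|^p)^{1/p}\le\E\|X\|+C\sigma_p$ for centered $X$ and all norms. These estimates concern uncentered moments, and they do not apply to general Lipschitz functions.

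In the Gaussian range, Bizeul \cite{Bizeul} conjectured that subgaussian linear functionals force a logarithmic Sobolev inequality. This was proved in the recent preprint \cite{OpenAI}, whose Theorem 1.1 reads as follows. Write $\Ent_\mu(g)=\int g\log g\,d\mu-\int g\,d\mu\,\log\int g\,d\mu$. If $\mu$ is centered, log-concave and has a density, and $\E\exp(\langle X,\theta\rangle^2/a^2)\le2$ whenever $|\theta|=1$, then
\begin{equation}\label{eq:OAI}
\Ent_\mu(u^2)\lesssim a^2\int|\nabla u|^2d\mu\qquad\text{for all }u\in C_c^\infty(\R^n).
\end{equation}

Here we settle the same question for a large family of non-Euclidean norms, and we obtain \eqref{eq:LW} for these norms as soon as the weak moments grow at most at the Gaussian rate. Let $2\le r<\infty$. A $1$-unconditional norm $\|\cdot\|_Y$ on $\R^N$ is $2$-convex and $r$-concave if, with coordinatewise operations,
$$\big\|(x^2+y^2)^{1/2}\big\|_Y^2\le\|x\|_Y^2+\|y\|_Y^2,\qquad \big\|(|x|^r+|y|^r)^{1/r}\big\|_Y^r\ge\|x\|_Y^r+\|y\|_Y^r .$$
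We say that $\|\cdot\|$ is \emph{of class $r$} if $(\R^n,\|\cdot\|)$ is isometric to a subspace of a quotient of such a space, for some $N$. The basic examples are $\ell_r^N$, its subspaces and its quotients. No symmetry will be required of the measure.

\begin{theorem}\label{thm:main}
Let $\|\cdot\|$ be a norm of class $r$ and let $\mu$ be any log-concave probability measure on $\R^n$.
\begin{enumerate}[(i)]
\item Suppose that $b\ge0$ and $\Lambda(v)\le b+\|v\|_*^2$ for all $v$. Then, for all $f\in C_c^\infty(\R^n)$,
$$\Ent_\mu(e^f)\lesssim e^{4r}\int\big(b+\|\nabla f\|_*^2\big)e^f\,d\mu .$$
\item For every $p\ge1$ and every function $F$ which is $1$-Lipschitz for $\|\cdot\|$,
$$\|F(X)-\E F(X)\|_{L^p}\lesssim re^{4r}\,\sup_{s\ge p}\sqrt{p/s}\;\sigma_s .$$
\end{enumerate}
\end{theorem}

A Banach lattice of type $2$ has an equivalent lattice norm which is $2$-convex and $r$-concave for some finite $r$, see \cite[Sections 1.d and 1.f]{LT}. The exponent and the distortion are bounded in terms of the type $2$ constant alone, as one sees by taking $\ell_2$-sums. Applying \textit{(i)} with $b=0$ and $f=\log(1+u^2/\eps)$, and then \textit{(ii)}, we get the following.

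\begin{coro}\label{coro}
For every $T$ there is a constant $C_T$ with the following properties. Let $\|\cdot\|$ be a $1$-unconditional norm on $\R^n$ with type $2$ constant at most $T$, and let $\mu$ be log-concave.
\begin{enumerate}[(a)]
\item If $\Lambda(v)\le a^2\|v\|_*^2$ for all $v$, then $\Ent_\mu(u^2)\le C_Ta^2\int\|\nabla u\|_*^2d\mu$ for all $u\in C_c^\infty(\R^n)$.
\item If $0\le\alpha\le1/2$ and $\sigma_p\le ap^\alpha$ for all $p\ge1$, then $\|F(X)-\E F(X)\|_{L^p}\le C_Tap^\alpha$ for all $p\ge1$ and all $1$-Lipschitz $F$.
\end{enumerate}
\end{coro}

\begin{remark}
Up to constants, both hypotheses of the corollary are necessary, the first one (for centered $\mu$) by Herbst's argument. The theorem cannot be obtained by dominating $\|\cdot\|$ with a Euclidean norm. Indeed, suppose that the linear functionals of $X$ have moments comparable to those under the uniform measure on $[-1,1]^n$, and let $p\le n$. In $\ell_r^n$, assertion \textit{(ii)} gives the correct order $p^{1/r}$, while the $p$-th weak moment of every Euclidean norm larger than $\|\cdot\|_r$ is at least of order $\sqrt p$.

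We do not prove the full conjecture \eqref{eq:LW}. Our constant blows up with $r$, norms such as that of $\ell_1^n$ are not covered uniformly in $n$, and \textit{(ii)} is not sharp when $\sigma_s$ grows faster than $\sqrt s$.
\end{remark}

\begin{remark}
The function $\|\cdot\|_*^2$ is an infimum of quadratic forms, and \eqref{eq:OAI} applies to each of them. The difficulty is that the form which is optimal for $\nabla f(x)$ depends on $x$. We deform the norm into a Euclidean one and differentiate the best constant along the way. As in Gross's argument \cite{Gross}, the derivative is an entropy. It measures how much the optimal form varies with $x$, and we show that it is bounded when $f$ is an extremal function.

Extremal functions for logarithmic Sobolev inequalities go back to Rothaus \cite{Rothaus}. The fact that the extremal measure inherits the inequality is used in \cite{OpenAI} in the Euclidean case. Our Bochner formula is of the Finsler type studied in \cite{OS}, and the encoding of lattice norms by convex functions on the simplex is that of Kalton \cite{Kalton}.
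\end{remark}

From now on $q=r/(r-1)$. Given $Y$ as above, set $\Gamma(t)=\|(\sqrt{t_1},\dots,\sqrt{t_N})\|_{Y^*}^2$ for $t\in\R_+^N$. This function is nondecreasing and $1$-homogeneous. Since $Y^*$ is $2$-concave and $q$-convex \cite[Proposition 1.d.4]{LT},
\begin{equation}\label{eq:Gamma}
\Gamma\ \text{ is concave}\qquad\text{and}\qquad t\mapsto\Gamma(t^{2/q})^{q/2}\ \text{ is convex}.
\end{equation}
The quotients of $Y$ are the norms such that, for some vectors $\theta_1,\dots,\theta_N$ spanning $\R^n$,
\begin{equation}\label{eq:quot}
\|v\|_*^2=\Gamma\big(\langle\theta_1,v\rangle^2,\dots,\langle\theta_N,v\rangle^2\big).
\end{equation}
We call $\mu$ \emph{regular} if $d\mu=e^{-V}dx$ with $V$ smooth and $\nabla^2V(x)\ge c|x|^2\,\mathrm{Id}$ for some $c>0$.

\begin{lemma}\label{lem:reduction}
In Theorem \ref{thm:main} we may assume \eqref{eq:quot}. In \textit{(i)} we may further assume that $b>0$ and that $\mu$ is regular.
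\end{lemma}
\begin{proof}
Let $\mu$ be log-concave, possibly carried by a subspace. Convolve it with the Gaussian of covariance $\eps\,\mathrm{Id}$, multiply by $e^{-\eps|x|^4}$ and divide by the resulting mass $Z_\eps<1$. The measures so obtained are regular and converge weakly to $\mu$. Their logarithmic Laplace transforms are at most $b-\log Z_\eps+\|v\|_*^2+\eps|v|^2/2$, and $Z_\eps\to1$. Since \eqref{eq:quot} is stable under scaling of the norm, \textit{(i)} passes to the limit.

Now let $E$ be a subspace of a space satisfying \eqref{eq:quot}, and view a measure on $E$ as a measure on the larger space. The hypothesis of \textit{(i)} is preserved, the weak moments are unchanged, and Lipschitz functions extend with the same constant. This handles \textit{(ii)}. For \textit{(i)}, let $f\in C_c^\infty(E)$. The Hahn--Banach theorem and a partition of unity give a smooth compactly supported field $W(x)$, $x\in E$, of linear functionals extending $df(x)$, with $\|W(x)\|_*\le\|df(x)\|_{E^*}+\eps$. Apply \textit{(i)} to $x+y\mapsto\chi(y)(f(x)+\langle W(x),y\rangle)$, where $y$ ranges over a complement of $E$ and $\chi$ is a cutoff equal to $1$ near $0$. The gradient of this function along $E$ is $W$, and we let $\eps\to0$.
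\end{proof}

Two lemmas on the defect $b$ complete these preliminaries. They rest on a well-chosen exponential tilt, in the spirit of Klartag \cite{Klartag}.

\begin{lemma}\label{lem:tilt}
Assume \eqref{eq:quot} and $\Lambda\le b+\|\cdot\|_*^2$ with $b>0$. Set $\omega(t)=\max(b^{1-q/2}t^q,t^2)$. There is $v_0$ such that $\|v_0\|_*^2\le b$, $\Lambda(v_0)\ge0$, and the measure $d\mu_0=e^{\langle v_0,x\rangle-\Lambda(v_0)}d\mu$, once centered, has logarithmic Laplace transform
$$\Lambda_0(v)\le16\,\omega(\|v\|_*).$$
\end{lemma}
\begin{proof}
Let $v_0$ maximize $\Lambda-2\|\cdot\|_*^2$. The maximum is nonnegative and at most $b-\|v_0\|_*^2$, which gives the first two claims. By \eqref{eq:Gamma} and the inequality $x^2+y^2\le(|x|^q+|y|^q)^{2/q}$,
$$\tfrac12\big(\|v_0+v\|_*^2+\|v_0-v\|_*^2\big)\le\big(\|v_0\|_*^q+\|v\|_*^q\big)^{2/q}.$$
As $\Lambda_0\ge0$, maximality of $v_0$ yields
\begin{align*}
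\Lambda_0(v)\le\Lambda(v_0+v)+\Lambda(v_0-v)-2\Lambda(v_0)&\le4\Big[\big(\|v_0\|_*^q+\|v\|_*^q\big)^{2/q}-\|v_0\|_*^2\Big]\\
&\le4b\big[(1+x)^{2/q}-1\big],
\end{align*}
where $x=b^{-q/2}\|v\|_*^q$. Since $1\le 2/q\le2$, the last bracket is at most $4\max(x,x^{2/q})$.
\end{proof}

For regular $\mu$, let $H^1(\mu)$ be the space of $u\in H^1_{loc}(\R^n)$ with $u,\nabla u\in L^2(\mu)$. It contains $C_c^\infty$ as a dense subspace.

\begin{lemma}\label{lem:euclid}
There is a universal $C_1\ge1$ with the following property. If $\mu$ is regular, $b>0$ and $\Lambda\le b+Q$ for a positive definite quadratic form $Q$, then for all $u\in H^1(\mu)$ with $\int u^2d\mu=1$,
$$\Ent_\mu(u^2)\le C_1\Big(b+\int Q(2\nabla u)\,d\mu\Big).$$
\end{lemma}
\begin{proof}
We may take $Q=|\cdot|^2$ and $u\in C_c^\infty$. Let $\nu=u^2\mu$ and let $D$ denote relative entropy. By Lemma \ref{lem:tilt} with $q=2$, inequality \eqref{eq:OAI} holds for $\mu_0$ with a universal $a$. Hence
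$$D(\nu|\mu_0)\lesssim\int|\nabla u-uv_0/2|^2d\mu\lesssim b+\int|\nabla u|^2d\mu .$$
By the variational formula for entropy,
$$D(\nu|\mu)=D(\nu|\mu_0)+\int\log\frac{d\mu_0}{d\mu}\,d\nu\le2D(\nu|\mu_0)+\Lambda(2v_0)-2\Lambda(v_0)\le2D(\nu|\mu_0)+5b.\qedhere$$
\end{proof}

\section{Deformation of the norm}

Let $\Delta=\{\pi\in(0,\infty)^N:\sum\pi_i=1\}$ and $S(\pi)=\sum\pi_i\log\pi_i$. On vectors $e$ with $\sum e_i=0$, the Hessian of $S$ is $S''[e]=\sum e_i^2/\pi_i$. For $0\le\gamma<1$, let $\mathcal P_\gamma$ be the set of bounded smooth functions $\Phi:\Delta\to\R$ such that
$$S''\le\Phi''\le(1+\gamma)S''.$$
To such a function we associate
$$L(y)=\sup_{\pi\in\Delta}\{\langle\pi,y\rangle-\Phi(\pi)\},\qquad y\in\R^N.$$
Since $\Phi-S$ is bounded and convex, and $S$ has infinite slope at the boundary, the supremum is attained at a unique point of $\Delta$. By the inverse function theorem $L$ is smooth, this point is $\pi=\nabla L(y)$, and $L''$ is the quadratic form dual to $\Phi''$. The form dual to $S''$ is $\Var_\pi(\ell)=\sum\pi_i\ell_i^2-(\sum\pi_i\ell_i)^2$. The Hessian bounds on $\Phi$ are therefore equivalent to
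\begin{equation}\label{eq:L}
(1+\gamma)^{-1}\Var_\pi(\ell)\le L''[\ell]\le\Var_\pi(\ell),\qquad\ell\in\R^N.
\end{equation}

\begin{lemma}\label{lem:start}
Let $\gamma_0=1-2/r$. For every $\eta>0$ there is $\Phi_0\in\mathcal P_{\gamma_0}$ whose transform $L_0$ satisfies $\Gamma(t)\le e^{L_0(\log t)}\le(1+\eta)\Gamma(t)$ on $(0,\infty)^N$.
\end{lemma}
\begin{proof}
Let $Z$ be a random vector with a smooth density supported in $[1,1+\delta]^N$, and set
$$\tilde\Gamma(t)=\E\,\Gamma(Z_1t_1,\dots,Z_Nt_N)+\delta\sum t_i .$$
For small $\delta$ we have $\Gamma\le\tilde\Gamma\le(1+\eta)\Gamma$. On the open orthant, $\tilde\Gamma$ is smooth and $1$-homogeneous, with positive partial derivatives. It also satisfies \eqref{eq:Gamma}, because an $L^{2/q}$-norm of nonnegative convex functions is convex.

Put $L_0(y)=\log\tilde\Gamma(e^y)$, so that $\pi=\nabla L_0\in\Delta$. For $c>0$, the second derivative of $t\mapsto\exp(cL_0(c^{-1}\log t))$ in the direction $(t_i\ell_i)_i$ is a positive multiple of $c^{-1}L_0''[\ell]-\Var_\pi(\ell)$. Taking $c=1$ and $c=q/2=(1+\gamma_0)^{-1}$ gives \eqref{eq:L} with $\gamma=\gamma_0$. Finally, $L_0(y)-\max_iy_i$ is bounded. Hence $\nabla L_0$ induces a diffeomorphism from $\R^N/\R(1,\dots,1)$ onto $\Delta$, and the Legendre transform $\Phi_0$ of $L_0$ is bounded and smooth on $\Delta$.
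\end{proof}

We fix $\eta>0$ and $\Phi_0$, and we define positive definite quadratic forms on $\R^n\times\R$ by
$$Q_i(w,t)=\langle\theta_i,w\rangle^2+\eta(|w|^2+t^2).$$
Given $\Phi\in\mathcal P_\gamma$ and $z\in\R^{n+1}\setminus\{0\}$, let $y=(\log Q_i(z))_i$ and set
$$\HH(z)=e^{L(y)},\qquad\pi(z)=\nabla L(y),\qquad m_i(z)=\HH(z)\pi_i(z),\qquad G_z=\sum_i\frac{m_i(z)}{Q_i(z)}\,Q_i .$$
We also set $\HH(0)=0$, and we write $\HH_\Phi$ when $\Phi$ varies. A quadratic form and its polarization are denoted by the same letter. The function $\HH$ is even, $2$-homogeneous and smooth away from $0$. The forms $G_z$ are $0$-homogeneous in $z$, hence uniformly bounded and uniformly positive. They have no cross term between $w$ and $t$.

Thus $\HH_{\Phi_0}(w,1)$ is a smooth substitute for $\|w\|_*^2$. At the other extreme, if $\gamma=0$ then $\Phi-S$ is linear on $\Delta$, and $\HH$ is a positive combination of the $Q_i$.

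\begin{lemma}\label{lem:calculus}
For $z\ne0$ and $\zeta\in\R^{n+1}$,
\begin{enumerate}[(a)]
\item $\HH(z)=G_z(z)$, $\ \partial_\zeta\HH(z)=2G_z(z,\zeta)$ and $\HH(\zeta)\le G_z(\zeta)$;
\item $(1-\gamma)G_z(\zeta)\le\partial_\zeta^2\HH(z)\le2G_z(\zeta)$, and in particular $\HH$ is convex;
\item $\sum_i(\partial_\zeta m_i(z))^2/m_i(z)\le4G_z(\zeta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell_i=\partial_\zeta\log Q_i=2Q_i(z,\zeta)/Q_i(z)$. The two identities in (a) follow from $\sum\pi_i=1$ and $\partial_\zeta\HH=\HH\langle\pi,\ell\rangle$. The function $\pi'\mapsto\langle\pi',y\rangle-\Phi(\pi')+D(\pi'|\pi)$ is concave and critical at $\pi$, so it is at most $L(y)$. Consequently
$$L(y')\le L(y)+\sup_{\pi'}\{\langle\pi',y'-y\rangle-D(\pi'|\pi)\}=L(y)+\log\sum\pi_ie^{y_i'-y_i}.$$
With $y_i'=\log Q_i(\zeta)$, this is the inequality in (a).

By Cauchy--Schwarz, $\HH\sum\pi_i\ell_i^2\le4G_z(\zeta)$. Since $\partial_\zeta\ell_i=2Q_i(\zeta)/Q_i(z)-\ell_i^2$,
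$$\partial_\zeta^2\HH=2G_z(\zeta)-\HH\big(\Var_\pi(\ell)-L''[\ell]\big).$$
By \eqref{eq:L}, the subtracted term lies between $0$ and $\frac{4\gamma}{1+\gamma}G_z(\zeta)$. This proves (b).

Finally let $e=\partial_\zeta\pi$. Then $S''[e]\le\Phi''[e]=L''[\ell]\le\Var_\pi(\ell)$, and therefore
$$\sum_i\frac{(\partial_\zeta m_i)^2}{m_i}=\HH\big(\langle\pi,\ell\rangle^2+S''[e]\big)\le\HH\sum\pi_i\ell_i^2\le4G_z(\zeta).\qedhere$$
\end{proof}

The next lemma makes $\HH$ a little closer to a quadratic form. The price is an increase of $\HH(z)$, which is small when $\pi(z)$ is close to a prescribed point $\bar\pi$.

\begin{lemma}\label{lem:step}
Let $\Phi\in\mathcal P_\gamma$ and $\bar\pi\in\Delta$. Let $A$ be the tangent affine function to $\Phi-S$ at $\bar\pi$, and for $0\le\eps\le1$ let $\Phi^\eps=(1-\eps)\Phi+\eps(S+A)$. Then $\Phi^\eps\in\mathcal P_{(1-\eps)\gamma}$, $\Phi^\eps\le\Phi$ and, uniformly in $z\neq0$,
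$$\HH_{\Phi^\eps}(z)\le\HH_\Phi(z)\Big(1+\eps\gamma D\big(\pi(z)|\bar\pi\big)+O(\eps^2)\Big).$$
\end{lemma}
\begin{proof}
Since $0\le(\Phi-S)''\le\gamma S''$, we have $\Phi^\eps\in\mathcal P_{(1-\eps)\gamma}$ and $0\le\Phi-S-A\le\gamma D(\cdot\,|\bar\pi)$. The function $\log(\HH_{\Phi^\eps}(z)/\HH_\Phi(z))$ is smooth in $(\eps,z)$ and $0$-homogeneous in $z$. By the definition of $L$ as a maximum, its derivative at $\eps=0$ is $(\Phi-S-A)(\pi(z))$.
\end{proof}

\section{Control of the gradient of an extremal function}

In this section $\mu$ is regular and $b>0$. For $\Phi\in\mathcal P_\gamma$ and $u\in H^1(\mu)$, define
$$J(u)=J_\Phi(u)=\int\HH_\Phi(2\nabla u,u)\,d\mu .$$
If $u^2=e^f$, then $J(u)=\int\HH(\nabla f,1)e^fd\mu$. The first two lemmas are qualitative, and their constants may depend on all the data.

\begin{lemma}\label{lem:compact}
For every $\delta>0$ there is $C_\delta$ such that, on $H^1(\mu)$,
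\begin{equation}\label{eq:super}
\Ent_\mu(u^2)\le\delta\int|\nabla u|^2d\mu+C_\delta\int u^2d\mu .
\end{equation}
Every bounded sequence in $H^1(\mu)$ has a subsequence converging weakly in $H^1(\mu)$ and strongly in $L^2(\mu)$, along which the entropies of the squares converge to that of the limit.
\end{lemma}
\begin{proof}
Let $M>0$ and $\phi(x)=\frac M2|x|^2\chi(x/R)$, with $\chi$ a cutoff. For large $R$, regularity gives $\nabla^2(V+\phi)\ge M$. The Bakry--\'Emery inequality \cite{BE} for $e^{-V-\phi}$, applied to $ue^{\phi/2}$, yields \eqref{eq:super} with $\delta=4/M$.

Along a bounded sequence $(u_j)$ the entropies are thus bounded, so $(u_j^2)$ is uniformly integrable. With Rellich's theorem, this gives a subsequence converging in $L^2(\mu)$ and almost everywhere. Apply \eqref{eq:super} to $(|u_j|-k)_+$, whose $L^2$-norm tends to $0$ as $k\to\infty$, uniformly in $j$. Letting $k\to\infty$ and then $\delta\to0$ shows that $(u_j^2\log u_j^2)$ is uniformly integrable as well.
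\end{proof}

For the rest of the section, we assume that for some $K>0$
\begin{equation}\label{eq:extremal}
\Ent_\mu(g^2)\le K\Big(b\int g^2d\mu+J(g)\Big)\qquad\text{for all }g\in H^1(\mu),
\end{equation}
and that equality holds for some $u\ge0$ with $\int u^2d\mu=1$. We set $\nu=u^2\mu$ and $h(w)=K\HH(w,1)$. By Lemma \ref{lem:calculus}, $h$ is smooth and its Hessian is bounded and uniformly positive.

\begin{lemma}\label{lem:regularity}
The function $u$ is positive and smooth. With $f=\log u^2$ and $\xi=\nabla h(\nabla f)$,
\begin{equation}\label{eq:EL}
\dv_\nu\,\xi=h(\nabla f)+Kb-f,
\end{equation}
where $\dv_\nu\,\xi=\dv\,\xi+\langle\nabla f-\nabla V,\xi\rangle$.
\end{lemma}
\begin{proof}
Differentiate \eqref{eq:extremal} at $g=u$ in a direction $\phi\in C_c^\infty$. By Lemma \ref{lem:calculus}(a), $u$ is a weak solution of
$$-\dv(B\nabla u)=e^{-V}(\log u^2-\beta)u,$$
where $B$ is a measurable, locally bounded and locally uniformly elliptic matrix field, and $\beta\geq0$ is bounded. The potential $\log_+u^2$ is locally in every $L^k$ with $k<\infty$. By the De Giorgi--Nash--Moser theory, $u$ is locally bounded, and then continuous (\cite[Chapter 3]{LU}, \cite[Chapter 8]{GT}).

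Suppose that $u(x_0)=0$, and work in a fixed ball around $x_0$. Let $\rho$ be small and $\tau=e^{-1/\rho^2}$. We have $|\log u^2|\le2\rho^{-2}$ on $\{u\ge\tau\}$ and $|u\log u^2|\le2\tau\rho^{-2}$ on $\{u<\tau\}$. So $u$ solves a linear equation with zero order coefficient $O(\rho^{-2})$ and right-hand side $O(\tau\rho^{-2})$. On balls of radius $\rho$, Harnack's inequality \cite[Theorems 8.17 and 8.18]{GT} gives $\sup u\le C(\inf u+\tau)$, with $C$ independent of $\rho$. Along a chain of $O(1/\rho)$ such balls we find $u(x)\le e^{O(1/\rho)}\tau$, which tends to $0$. Hence $u\equiv0$, which is absurd.

Thus $f$ is locally bounded and belongs to $H^1_{loc}$. The variations $g=ue^{t\phi/2}$ show that, weakly,
$$\dv\big(e^{f-V}\nabla h(\nabla f)\big)=e^{f-V}\big(h(\nabla f)+Kb-f\big).$$
This equation has smooth coefficients, is locally uniformly elliptic, and has quadratic growth in the gradient. Its locally bounded weak solutions are smooth \cite[Chapter 4]{LU}, and it is \eqref{eq:EL}.
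\end{proof}

We now evaluate $\HH$, $\pi$ and $m_i$ at $z(x)=(\nabla f(x),1)$, and regard them as functions of $x$. We let $G(x)$ be the $n\times n$ matrix of the form $w\mapsto G_{z(x)}(w,0)$. Note that $\xi=2KG\nabla f$ and $J(u)=\int\HH\,d\nu$.

\begin{lemma}\label{lem:LSI}
For every smooth $\psi$ with $\psi,\nabla\psi\in L^2(\nu)$,
$$\Ent_\nu(\psi^2)\le4K\int\langle G\nabla\psi,\nabla\psi\rangle\,d\nu .$$
\end{lemma}
\begin{proof}
Since $G$ is bounded, cutoffs and Fatou's lemma allow us to assume that $\psi\in C_c^\infty$. We use \eqref{eq:extremal} with $g=u\psi$. Its left-hand side is $\Ent_\nu(\psi^2)+\int f\psi^2d\nu$. By Lemma \ref{lem:calculus}(a),
$$KJ(u\psi)\le K\int G_z\big(\psi z+(2\nabla\psi,0)\big)d\nu=\int\Big(\psi^2h(\nabla f)+\langle\xi,\nabla\psi^2\rangle+4K\langle G\nabla\psi,\nabla\psi\rangle\Big)d\nu .$$
By \eqref{eq:EL}, the first two terms have integral $\int(f-Kb)\psi^2d\nu$. The claim follows.
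\end{proof}

The convexity of $V$ enters through the following estimate.

\begin{lemma}\label{lem:Bochner}
$$\int\tr\big((G\nabla^2f)^2\big)d\nu\le\frac{2J(u)}{K(1-\gamma)^2}.$$
\end{lemma}
\begin{proof}
Let $\nabla\xi$ be the Jacobian matrix of $\xi$. Direct differentiation gives
$$\dv_\nu\big((\nabla\xi)\xi\big)=\tr\big((\nabla\xi)^2\big)+\langle\xi,\nabla\dv_\nu\,\xi\rangle+\langle(\nabla^2V-\nabla^2f)\xi,\xi\rangle .$$
By \eqref{eq:EL}, the middle term equals $\langle\nabla^2f\,\xi,\xi\rangle-\langle\xi,\nabla f\rangle$. Moreover $\nabla^2V\ge0$ and $\langle\xi,\nabla f\rangle=2K\langle G\nabla f,\nabla f\rangle\le2K\HH$. Hence
\begin{equation}\label{eq:pointwise}
\tr\big((\nabla\xi)^2\big)\le2K\HH+\dv_\nu\big((\nabla\xi)\xi\big).
\end{equation}
Now $\nabla\xi=\nabla^2h(\nabla f)\nabla^2f$, and $\nabla^2h(\nabla f)\ge K(1-\gamma)G$ by Lemma \ref{lem:calculus}(b). For a symmetric matrix $M$, the quantity $\tr(PMPM)$ is nondecreasing in $P\geq0$. Therefore
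$$\tr\big((\nabla\xi)^2\big)\ge K^2(1-\gamma)^2\,\tr\big((G\nabla^2f)^2\big),$$
and also $\|\nabla\xi\|_{op}^2\le C\,\tr((\nabla\xi)^2)$ for some finite $C$.

Integrate \eqref{eq:pointwise} against $\chi_R^2\,d\nu$, where $\chi_R=\chi(\cdot/R)$ is a cutoff. For every $\delta>0$, the divergence term contributes at most
$$\delta\int\chi_R^2\,\tr\big((\nabla\xi)^2\big)d\nu+\frac{C_\delta}{R^2}\int|\xi|^2d\nu .$$
The last integral is finite because $\int|\nabla f|^2d\nu=4\int|\nabla u|^2d\mu$. Letting $R\to\infty$ and then $\delta\to0$, we obtain $\int\tr((\nabla\xi)^2)d\nu\le2KJ(u)$.
\end{proof}

When the last two lemmas are combined, the unknown constant $K$ cancels.

\begin{lemma}\label{lem:key}
Let $\bar\pi_i=J(u)^{-1}\int m_i\,d\nu$. Then $\bar\pi\in\Delta$ and
$$\int\HH\,D(\pi|\bar\pi)\,d\nu\le\frac{8J(u)}{(1-\gamma)^2}.$$
\end{lemma}
\begin{proof}
The first claim holds because $\sum m_i=\HH$. At a given point, write $G=\sum_ke_ke_k^T$ and apply Lemma \ref{lem:calculus}(c) to the vectors $\zeta=(\nabla^2f\,e_k,0)$. Summing over $k$,
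$$\sum_i\frac{\langle G\nabla m_i,\nabla m_i\rangle}{m_i}\le4\,\tr\big((G\nabla^2f)^2\big).$$
By Lemma \ref{lem:Bochner}, we may apply Lemma \ref{lem:LSI} to each $\psi=\sqrt{m_i}$, and
$$\sum_i\Ent_\nu(m_i)\le4K\int\tr\big((G\nabla^2f)^2\big)d\nu\le\frac{8J(u)}{(1-\gamma)^2}.$$
It remains to observe that $\int\HH\,D(\pi|\bar\pi)\,d\nu=\sum_i\Ent_\nu(m_i)-\Ent_\nu(\HH)$ and $\Ent_\nu(\HH)\ge0$.
\end{proof}

\section{Proof of the main theorem}

We begin with \textit{(i)}, under the assumptions allowed by Lemma \ref{lem:reduction}. Call a pair $(\lambda,a)\in[0,1]\times\R^N$ \emph{admissible} if the function
$$\Phi(\pi)=\lambda\Phi_0(\pi)+(1-\lambda)S(\pi)-\langle a,\pi\rangle$$
satisfies $\Phi\le\Phi_0$ on $\Delta$. In that case $\Phi\in\mathcal P_\gamma$ with $\gamma=\lambda\gamma_0$, and
\begin{equation}\label{eq:domination}
\HH_\Phi(w,t)\ge\HH_{\Phi_0}(w,t)\ge\|w\|_*^2 .
\end{equation}
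Set $\kappa(\gamma)=C_1\exp\big(8/(1-\gamma)\big)$ and
$$\Xi=\sup\frac{\Ent_\mu(u^2)}{\kappa(\gamma)\big(b+J_\Phi(u)\big)},$$
the supremum being over all admissible pairs and all $u\in H^1(\mu)$ with $\int u^2d\mu=1$. We claim that $\Xi\le1$. Assume the contrary.

We first check that the supremum is attained. Take a maximizing sequence along which the quotient is at least $1$. By \eqref{eq:domination}, $J_\Phi(u)\ge c\int|\nabla u|^2d\mu$ with $c>0$ independent of the pair. Then \eqref{eq:super} shows that $J_\Phi(u)$ is bounded along the sequence, and so is $u$ in $H^1(\mu)$. Letting $\pi$ tend to the $i$-th vertex of $\Delta$, we see that admissibility bounds $a_i$ from below, and that $\HH_\Phi\ge ce^{a_i}Q_i$. The latter gives $J_\Phi(u)\ge c\eta e^{a_i}$, which bounds $a_i$ from above.

We may thus assume that the pairs converge to an admissible pair, and that the functions converge as in Lemma \ref{lem:compact}. We have $|\log(\HH_\Phi/\HH_{\Phi'})|\le\sup|\Phi-\Phi'|$, and each $J_\Phi$ is weakly lower semicontinuous by convexity. Hence $\Xi$ is finite and is attained at some $(\lambda,a,u)$. Replacing $u$ by $|u|$, we have $u\ge0$. There are two cases.

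\begin{itemize}
\item If $\gamma=0$, then $Q(w)=\HH_\Phi(w,0)$ is a quadratic form, $Q(w)\le\HH_\Phi(w,t)$, and $\Lambda\le b+Q$ by \eqref{eq:domination}. Lemma \ref{lem:euclid} gives $\Xi\le1$, a contradiction.

\item If $\gamma>0$, note that \eqref{eq:extremal} holds with $K=\Xi\,\kappa(\gamma)$, with equality at $u$. Take $\bar\pi$ from Lemma \ref{lem:key} and $\Phi^\eps$ from Lemma \ref{lem:step}. Affine functions on $\Delta$ are linear and $\Phi^\eps\le\Phi$, so $\Phi^\eps$ comes from an admissible pair whose first entry is $(1-\eps)\lambda$. With $\rho=8\gamma/(1-\gamma)^2$, these two lemmas and the definition of $\kappa$ give
$$J_{\Phi^\eps}(u)\le(1+\rho\eps)J_\Phi(u)+O(\eps^2),\qquad\kappa\big((1-\eps)\gamma\big)=(1-\rho\eps)\kappa(\gamma)+O(\eps^2).$$
It follows that
$$\kappa\big((1-\eps)\gamma\big)\big(b+J_{\Phi^\eps}(u)\big)\le\kappa(\gamma)\big(b+J_\Phi(u)-b\rho\eps\big)+O(\eps^2).$$
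Since $b\rho>0$, the quotient exceeds $\Xi$ for small $\eps$. This is again a contradiction.
\end{itemize}

So $\Xi\le1$. We use this with the pair $(1,0)$, for which $\kappa(\gamma_0)=C_1e^{4r}$, and with $u$ proportional to $e^{f/2}$:
$$\Ent_\mu(e^f)\le C_1e^{4r}\int\big(b+\HH_{\Phi_0}(\nabla f,1)\big)e^fd\mu .$$
By Lemma \ref{lem:start}, $\HH_{\Phi_0}(\nabla f,1)\to\|\nabla f\|_*^2$ uniformly as $\eta\to0$. This proves \textit{(i)}. By a cutoff, it extends to bounded smooth $f$ with bounded gradient.

\medskip

We turn to \textit{(ii)}, and write $\kappa_r=C_1e^{4r}$. We may assume \eqref{eq:quot}, that $X$ is centered, that $F$ is smooth and bounded, and by scaling that $\sup_{s\ge p}\sqrt{p/s}\,\sigma_s=\sqrt p/2$. Then $\sigma_k\le\frac12\sqrt{\max(k,p)}$ for all $k\ge1$. With $t=\|v\|_*/2$, the bound $k^k\le e^kk!$ and Cauchy--Schwarz give
$$e^{\Lambda(v)}\le\sum_{k\ge0}\frac{t^k(p^{k/2}+k^{k/2})}{k!}\le e^{t\sqrt p}+\sqrt2\,e^{et^2}.$$
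Hence $\Lambda\le b+\|\cdot\|_*^2$ with $b=2p$. Let $v_0$, $\mu_0$ and $\omega$ be given by Lemma \ref{lem:tilt}. The function $\omega$ is nondecreasing and $\omega(t)/t^2$ is nonincreasing. So, for every $t>0$,
$$\Lambda_0(v)\le16\,\omega(t)\big(1+\|v\|_*^2/t^2\big).$$
Assertion \textit{(i)}, for the centered translate of $\mu_0$ and a multiple of the norm, yields
$$\Ent_{\mu_0}(e^{\pm tF})\le32\,\kappa_r\,\omega(t)\int e^{\pm tF}d\mu_0 .$$
Let $M=\int Fd\mu_0$. Since $\omega(s)\le(s/t)^q\omega(t)$ for $s\le t$, and $1/(q-1)\le r$, Herbst's argument gives
$$\log\int e^{\pm t(F-M)}d\mu_0\le32\,\kappa_r\,t\int_0^t\frac{\omega(s)}{s^2}\,ds\le32\,r\kappa_r\,\omega(t).$$
We return to $\mu$ by Cauchy--Schwarz. For $t=\sqrt b$ we have $\omega(2t)=4b$, and so
$$\log\int e^{\pm t(F-M)}d\mu\le16\,r\kappa_r\,\omega(2t)+\frac{\Lambda(v_0)+\Lambda(-v_0)}2\le66\,r\kappa_rb=:A .$$
The inequality $x_+^p\le(p/e)^pe^x$ then shows that $(t|F(X)-M|-A)_+$ has $L^p$-norm at most $p$. Therefore
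$$\|F(X)-\E F(X)\|_{L^p}\le2\|F(X)-M\|_{L^p}\le\frac{2(A+p)}{\sqrt{2p}}\lesssim re^{4r}\sqrt p .$$
In view of our normalization, this is \textit{(ii)}. \qed

\end{document}
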